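# Prescribed destruction of the family of steady states in planar Darcy convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convection in a porous rectangle with conducting walls has a closed curve of steady states, which breaks up when the bottom is heated unevenly. We prove that the outcome of this break-up can be prescribed. In every rectangle and near the onset of convection, a small stationary heating with zero mean realizes any law of motion along the curve, up to an arbitrarily small $C^1$ error. The heating may be confined to an arbitrarily short segment. This gives exactly $n$ stable patterns near prescribed positions, for any $n$, or a stable limit cycle running in either direction. Arbitrarily many stable patterns can also be selected on the stable part of the continued family, for all Rayleigh numbers outside a countable set.

## 1. Introduction

Lyubimov [1] found that planar Darcy convection with conducting walls has a one-parameter family of steady states. Yudovich [2,3] explained it by cosymmetry and proved that a stable closed curve of equilibria branches off the state of rest.

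Perturbations that violate the cosymmetry destroy the curve. They were treated by normal forms in [4] and by Yudovich's selection function in [5,6]. For a given perturbation, simple zeros of this function give the surviving steady states, and a function without zeros gives a slow cycle. This theory leaves open which selection functions can occur in the Darcy problem.

Particular perturbations have been examined numerically [7,8,9]. Tsybulin and Karasözen [8] took the bottom temperature $\eta\sin(\kappa\pi x/a)$ in a $2\times1$ box, where the critical Rayleigh number is $5\pi^2\approx49.3$. They obtained one or two stable isolated states, and a limit cycle for $\kappa=2$ and Rayleigh numbers of at least $180$. They suggested that the boundary temperature could be used to control the convective state.

Here we prove that, near onset, it can produce any dynamics on the curve (Theorem 1). The number of stable states is unrestricted, and heating alone gives limit cycles arbitrarily close to onset. Theorem 2 carries the unbounded multiplicity to larger Rayleigh numbers. The main step is to show that the Taylor coefficients of the family have linearly independent velocities on the bottom. This requires a nonvanishing statement at every order of the expansion, which we obtain from a positivity argument valid for all aspect ratios.

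Realizing prescribed vector fields by a parabolic equation is an idea of Poláčik [10]. Vakulenko [11] applied it to Boussinesq convection by adjusting a distributed heat source, gravity, viscosity and the boundary coefficients. Our dynamics is only one-dimensional, but the enclosure and the equations stay fixed, and the control is a function of one variable on one wall.

Section 2 recalls the model and the selection function. The family is expanded in Section 3, and the theorems are stated and proved in Section 4.

## 2. Darcy model and cosymmetry

In $\mathcal D=(0,a)\times(0,b)$ we consider
$$
\theta_t=\Delta\theta+\lambda\psi_x+J(\theta,\psi),\qquad \Delta\psi=\theta_x,\qquad J(\theta,\psi)=\theta_x\psi_y-\theta_y\psi_x. \tag{1}
$$
The stream function $\psi$ vanishes on $\partial\mathcal D$. The temperature deviation $\theta$ equals $\eta f(x)$ on the bottom $y=0$ and vanishes on the other walls. After rescaling we take $b=\pi$.

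The profile $f$ belongs to a real linear space $\mathcal F$. This is either the space of finite sums of $\sin(\kappa\pi x/a)$, $\kappa\in\mathbb N$, or $C_0^\infty(I)$ for any fixed interval $I\subset(0,a)$. In both cases an entire function orthogonal to $\mathcal F$ is zero.

Write $\psi=K\theta$, and denote the right side of the evolution equation by $F(\theta,\lambda)$. Subtracting $\eta f(x)(1-y/\pi)$ from $\theta$ gives a semilinear parabolic equation in $L_2$ with a polynomial nonlinearity on the domain of $(-\Delta)^{3/4}$. The standard theory [12] therefore applies.

Let $\langle u,v\rangle=\int_{\mathcal D}uv$, without complex conjugation. Green's formula gives
$$
\langle F(\theta,\lambda),K\theta\rangle=\eta\int_0^a fU\,dx,\qquad U=\psi_y|_{y=0}. \tag{2}
$$
For $\eta=0$ this is the cosymmetry identity, and it also holds for complex $\theta$. For $\eta=0$ and real $\theta$ we have in addition
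$$
\langle F(\theta,\lambda),\theta\rangle=-\|\nabla\theta\|^2+\lambda\|\nabla\psi\|^2. \tag{3}
$$

Let $\theta(s)$ be a smooth arc of nonzero steady states with $\eta=0$ and fixed $\lambda$. We call it *stable* if zero is an algebraically simple eigenvalue of $L=F_\theta$ and the remaining spectrum lies in the open left half-plane. Differentiating (2) shows that $\psi(s)\neq0$ is a null vector of $L^*$. Hence $\omega(s)=\langle\theta'(s),\psi(s)\rangle\ne0$ on a stable arc. Put
$$
S_f(s)=\int_0^a fU(s)\,dx,\qquad G_f(s)=S_f(s)/\omega(s).
$$
Thus $S_f$ is the selection function. The next lemma is a form of Yudovich's selection principle [5].

**Lemma 1.** *Near each point of a stable arc and for small $\eta$, there is an attracting locally invariant curve $\theta(s,\eta)$, with $\theta(s,0)=\theta(s)$, on which*
$$
\dot s=\eta\,\bigl(G_f(s)+O(\eta)\bigr)\quad\text{in } C^1. \tag{4}
$$
*If $G_f(s_0)=0$ and $G_f'(s_0)<0$, then for small $\eta>0$ there is an exponentially stable steady state that tends to $\theta(s_0)$ as $\eta\to0$.*

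*Proof.* The centre manifold theorem with parameter $\eta$ [12,13] gives the curve, of class $C^3$ in $(s,\eta)$. On it $\theta_t=\dot s\,\theta_s$, so (2) becomes
$$\dot s\,\langle\theta_s,K\theta\rangle=\eta\int_0^a fU\,dx.$$
This is (4). A simple zero of $G_f$ persists. The eigenvalue tangent to the curve is $\eta(G_f'(s_0)+o(1))$, and the other eigenvalues stay in the left half-plane. ∎

## 3. Expansion of the family

Throughout this section $\eta=0$. Set
$$
\alpha=\pi/a,\quad \beta=\sqrt{1+\alpha^2},\quad p=\beta+\alpha,\quad q=\beta-\alpha,\quad \gamma=q/p .
$$
Then $pq=1$ and $0<\gamma<1$.

If $\Delta\theta+\lambda\psi_x=0$ with $\lambda>0$, then $e^{\mp i\sqrt\lambda x/2}(\theta\pm i\sqrt\lambda\,\psi)$ solve the Dirichlet eigenvalue problem for $-\Delta$ with eigenvalue $\lambda/4$. This gives the known double critical value $\lambda_1=4\beta^2$ [1,3]. The self-adjoint operator $L_0=\Delta+\lambda_1\partial_xK$ is nonpositive, and its kernel is spanned by $w$ and $\bar w$, where
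$$
w=e^{i\beta x}\sin\alpha x\,\sin y=\frac{e^{ipx}-e^{iqx}}{2i}\sin y,\qquad \Delta w=2i\beta w_x,\qquad Kw=\frac{w}{2i\beta}.
$$
For $\theta=zw+\zeta\bar w$ a direct calculation gives
$$
J(\theta,K\theta)=-z\zeta\,\sin^2\!\alpha x\,\sin2y. \tag{5}
$$
In particular, $zw$ and $\zeta\bar w$ are exact complex steady states at $\lambda=\lambda_1$.

### 3.1. Holomorphic parametrization

The existence and stability of the family are due to Yudovich [3]. We need the following factorized form, so we include a proof.

**Lemma 2.** *There are functions $\Phi(z,\zeta)\in H^2\cap H_0^1$ and $h(z,\zeta)\in\mathbb C$, holomorphic near $0\in\mathbb C^2$ and real for $\zeta=\bar z$, such that $h_0=h(0,0)>0$ and*
$$
\theta=zw+\zeta\bar w+z\zeta\,\Phi(z,\zeta),\qquad \lambda=\lambda_1+z\zeta\,h(z,\zeta) \tag{6}
$$
*solves $F=0$. The values $\zeta=\bar z\neq0$ give all small nonzero real steady states with $\lambda$ near $\lambda_1$. For small $\lambda-\lambda_1>0$ these states form a stable closed curve.*

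*Proof.* We have $\langle\Delta w,w\rangle=0$ and $\langle\Delta w,\bar w\rangle=-\|\nabla w\|^2$. Write $\lambda=\lambda_1+\nu$ and $\theta=zw+\zeta\bar w+\varphi$, with $\langle\varphi,\Delta w\rangle=\langle\varphi,\Delta\bar w\rangle=0$. By the implicit function theorem, the equation
$$F(\theta,\lambda)=d_1\Delta w+d_2\Delta\bar w$$
determines $\varphi,d_1,d_2$ as holomorphic functions of $(z,\zeta,\nu)$.

Integration by parts gives
$$
2i\beta\langle\Delta w,K\theta\rangle=\zeta\|\nabla w\|^2,\qquad 2i\beta\langle\Delta\bar w,K\theta\rangle=-z\|\nabla w\|^2 .
$$
Identity (2) now yields $d_1\zeta=d_2z$. Thus $d_1=zC$ and $d_2=\zeta C$ with $C$ holomorphic. Pairing the terms linear in $z$ with $\bar w$ gives $C(0,0,\nu)=-\nu/\lambda_1+O(\nu^2)$. So $C=0$ has a unique small solution $\nu(z,\zeta)$. By (5), both $\nu$ and $\varphi$ vanish on the axes $z=0$ and $\zeta=0$, which proves (6).

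The terms of order $z\zeta$ give
$$
L_0\Phi(0,0)=\sin^2\!\alpha x\,\sin 2y, \tag{7}
$$
so $\langle L_0\Phi,\Phi\rangle<0$ at the origin. For $\zeta=\bar z$, identity (3) reads $\nu\|\nabla\psi\|^2=-|z|^4\langle L_0\Phi,\Phi\rangle$. Since $\|\nabla\psi\|^2=O(|z|^2)$, we get $h_0>0$.

For stability put $z=\rho e^{is}$, $e=2\,\mathrm{Re}(e^{is}w)$ and $e'=\partial_se$. Note that $\langle\nabla e,\nabla e'\rangle=0$. The operator $L$ has two small eigenvalues, and the rest of its spectrum is in the left half-plane. One small eigenvalue is zero, with eigenvector $e'+O(\rho)$ tangent to the curve. Call the other $\sigma$. Differentiating $F=0$ in $\rho$ and using $\lambda_1\partial_xKe=-\Delta e$ gives
$$
L\theta_\rho=2h_0\lambda_1^{-1}\rho^2\Delta e+O(\rho^3).
$$
Apply the spectral projection of the two small eigenvalues, which is within $O(\rho)$ of the orthogonal projection onto $\ker L_0$. Then pair with a vector $e_*+O(\rho)$ orthogonal to the tangent, where $e_*$ is the component of $e$ that is $L_2$-orthogonal to $e'$. We obtain
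$$
\sigma=-\frac{2h_0\|\nabla e\|^2}{\lambda_1\|e_*\|^2}\,\rho^2+O(\rho^3)<0. \qquad ∎
$$

### 3.2. Velocity on the bottom

Define $\theta_k$, $\psi_k$, $v_k$ and $\tau_k$ by
$$
\partial_\zeta\theta(z,0)=\sum_{k\ge0}z^k\theta_k,\quad \psi_k=K\theta_k,\quad v_k=\theta_k-2i\beta\psi_k,\quad \tau_k=\partial_y\psi_k|_{y=0}.
$$
Then $\theta_0=\bar w$, $v_0=2\bar w$, and $\theta_1=\Phi(0,0)$ is real. Write $h(z,0)=\sum h_jz^j$ and $h_{-1}=0$. Differentiating $F=0$ in $\zeta$ at $\zeta=0$ gives the Dirichlet problems
$$
(\Delta+2i\beta\partial_x)v_k=\frac{J(w,v_{k-1})-h_{k-2}\,w_x}{2i\beta}\quad(k\ge1),\qquad (\Delta-2i\beta\partial_x)\psi_k=\partial_xv_k. \tag{8}
$$
The kernels of the two operators are spanned by $\bar w$ and $w$, respectively. By induction, $v_k$ and $\psi_k$ are finite sums of terms $P(x)e^{irx}\sin jy$, with $P$ a polynomial and $r\in\mathbb C$. We call $\mathrm{Re}\,r$ the *frequency* of such a term.

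The homogeneous solutions for $v_k$ have $r=-\beta\pm\sqrt{\beta^2-j^2}$, so their frequencies lie in $[-p,-q]$. Those for $\psi_k$ have frequencies in $[q,p]$. Put
$$r_k=kp-q,$$
and note that $r_k>p$ for $k\ge2$. Induction in (8) gives the following.

* The frequencies of $v_k$ lie in $[-p,r_k]$. Its part of frequency $r_k$ has the form $e^{ir_kx}V_k(y)$.
* The frequencies of $\psi_k$ lie in $[-p,\max(p,r_k)]$. For $k\ge2$, its part of frequency $r_k$ has the form $e^{ir_kx}Y_k(y)$.

Neither the homogeneous solutions nor the term with $h_{k-2}$ contributes to these parts. Up to nonzero constant factors, $V_0=\sin y$ and
$$
-V_k''+D_kV_k=(k-1-\gamma)\cos y\,V_{k-1}-\sin y\,V_{k-1}',\qquad -Y_k''+E_kY_k=V_k, \tag{9}
$$
with zero values at $y=0,\pi$. Here
$$
D_k=r_k(r_k+2\beta)=\frac{k(k+1)}\gamma-(k+1),\qquad E_k=r_k(r_k-2\beta)=\frac{k(k-1)}\gamma-3k+1+2\gamma .
$$
We have $D_k>0$ for $k\ge1$, and $E_k+1=(r_k-p)(r_k-q)>0$ for $k\ge2$.

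**Lemma 3.** *For all $\gamma\in(0,1)$ and $k\ge2$ we have $Y_k'(0)\ne0$.*

*Proof.* At level $k$ we use the basis
$$\sin^{k+1-c}y\,\cos^cy,\qquad 0\le c\le k,\quad c\equiv k \pmod 2,$$
of the span of $\sin(k+1)y,\ \sin(k-1)y,\dots$ Coefficient vectors are listed in increasing order of $c$, and coefficients outside the range are zero. The derivative at $y=0$ is the coefficient with $c=k$.

In this basis the equation $-V''+EV=R$, for a function $V$ with coefficients $\xi_c$, becomes
$$
[Z+2c(k+1-c)]\,\xi_c-(k+3-c)(k+2-c)\,\xi_{c-2}-(c+2)(c+1)\,\xi_{c+2}=R_c, \tag{10}
$$
where $Z=E+k+1$. For $V_k$ we have $Z=k(k+1)/\gamma$. If $\xi^-$ is the coefficient vector of $V_{k-1}$, then (9) gives
$$
R_c=(c-2-\gamma)\,\xi^-_{c-1}+(c+1)\,\xi^-_{c+1}. \tag{11}
$$

*A positivity rule.* The matrix in (10) is tridiagonal with negative off-diagonal entries. It has a positive eigenvector, representing $\sin y$ or $\sin y\cos y$, with eigenvalue $E+1$ or $E+4$. For $E>-1$ it is therefore an irreducible nonsingular M-matrix, and all entries of its inverse are positive [14, Ch. 6].

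Let $c_0\in\{0,1\}$ be the lowest index. Eliminating $\xi_{c_0}$ leaves a Schur complement whose inverse is a block of that positive inverse. This proves the following rule for $k\ge4$.

> (P) If $R_c>0$ for $c>c_0+2$ and $R_{c_0+2}+\vartheta R_{c_0}\ge0$, then $\xi_c>0$ for all $c\ge2$. Here $\vartheta=k(k+1)/Z$ for even $k$, and $\vartheta=k(k-1)/(Z+2k)$ for odd $k$.

*The first levels.* Substitution in (10) and (11) shows that, up to nonzero factors,
$$
V_1=(1),\quad V_2=(1,0),\quad V_3=(2+\gamma,\ \gamma),\quad V_4=\bigl(20+14\gamma+5\gamma^2,\ 30\gamma,\ 5\gamma(4-\gamma)\bigr).
$$
We fix this normalization of $V_4$ and define the later $V_k$ by (9).

Denote the coefficients by $A_c$ at even levels and by $B_c$ at odd levels. We prove
$$
A_c>0\ \ (c\ge2),\qquad Q:=(1+3\gamma)A_2+4A_4-2\gamma(1+\gamma)A_0\ge0\qquad(k\ge4), \tag{12}
$$
$$
B_c>0\ \ (c\ge3),\qquad -B_3\le\gamma B_1\le\tfrac{12}5B_3\qquad(k\ge5). \tag{13}
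$$
At level $4$ we have $Q=\gamma(70+2\gamma-38\gamma^2-10\gamma^3)>0$, so (12) holds. In the next two steps $M=k(k+1)$.

*Passing to an odd level $k\ge5$.* By (11) and (12), $R_c>0$ for $c\ge3$, and $R_3+2\gamma R_1=Q\ge0$. Since $0<\vartheta<\gamma$, rule (P) gives $B_c>0$ for $c\ge3$. The first two rows of (10) are
$$
(M/\gamma+2k)B_1-6B_3=R_1,\qquad (M/\gamma+6k-12)B_3-k(k-1)B_1=R_3+20B_5 .
$$
The second row gives
$$\gamma B_1\le\frac{k^2+7k-12}{k(k-1)}B_3\le\frac{12}5B_3,$$
because $(k-5)(7k-12)\ge0$. Adding $2\gamma$ times the first row to the second gives
$$
(M/\gamma+6k-12-12\gamma)B_3+(M+2k+4\gamma k)B_1=Q+20B_5>0 .
$$
The coefficient of $B_3$ is positive, and the coefficient of $B_1$ is at least $\gamma$ times as large. If $B_1<0$, it follows that $B_3+\gamma B_1>0$. This proves (13).

*Passing to an even level $k\ge6$.* Now $\vartheta=\gamma$, $R_2+\gamma R_0=3B_3>0$, and $R_c>0$ for $c\ge4$. Rule (P) gives $A_c>0$ for $c\ge2$. The first three rows of (10) imply
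$$
A_0=\frac{\gamma(B_1+2A_2)}M,\qquad \Bigl(\frac M\gamma+4(k-1)\Bigr)A_2\ge3B_3,\qquad \Bigl(\frac M\gamma+8(k-3)\Bigr)A_4\ge(2-\gamma)B_3 .
$$
Put $t=\gamma B_3/M$. For $k\ge6$ we have $4(k-1)\le M/2$ and $8(k-3)\le3M/5$. Together with (13), this gives
$$
A_2\ge2t,\qquad A_4\ge\tfrac58(2-\gamma)t,\qquad -t\le\gamma^2B_1/M\le\tfrac{12}5t .
$$
Since $4\gamma^2(1+\gamma)/M\le\gamma/5$, we obtain
$$
Q\ge2\bigl(1+\tfrac{14}5\gamma\bigr)t+\tfrac52(2-\gamma)t-\tfrac{24}5(1+\gamma)t=\frac{22-17\gamma}{10}\,t>0 .
$$
This proves (12) and closes the induction. We also have $\gamma A_0\ge-t$, and therefore
$$
A_2+2\gamma A_0\ge0\qquad(k\ge6). \tag{14}
$$

*The functions $Y_k$.* Their coefficients solve (10) with $R=V_k$ and
$$Z=k(k-1)/\gamma-2(k-1)+2\gamma.$$
For $k=2,3,4$ the right side is nonnegative and nonzero, so all coefficients of $Y_k$ are positive.

For odd $k\ge5$ we have $Z+2k>k(k-1)/\gamma$, so $\vartheta<\gamma$. Rule (P) then applies by (13).

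For even $k\ge6$ we have $\gamma Z\ge k^2-3k+4\ge k(k+1)/2$, so $\vartheta\le2\gamma$. Rule (P) then applies by (12) and (14).

In every case the coefficient with $c=k$ is positive. ∎

**Lemma 4.** *The entire functions $1,\ \tau_0,\ \bar\tau_0,\ \tau_1$ and $\tau_k,\ \bar\tau_k$ $(k\ge2)$ are linearly independent.*

*Proof.* Consider a finite linear relation, and suppose that its largest index is $k\ge2$. By Lemma 3, $\tau_k$ contains $e^{ir_kx}$ with a nonzero coefficient. All other functions in the relation have frequencies below $r_k$. So the coefficient of $\tau_k$ vanishes, and in the same way so does that of $\bar\tau_k$.

It remains to treat $1,\tau_0,\bar\tau_0,\tau_1$. Let $\mathcal P=(\partial_x^2-4)^2+\lambda_1\partial_x^2$. By (7), $\theta_1$ and $\psi_1$ are functions of $x$ times $\sin2y$. Eliminating $\theta_1$ gives $\mathcal P\tau_1=2\alpha\sin2\alpha x$. Further, $\tau_0$ is a nonzero multiple of $e^{-iqx}-e^{-ipx}$, and
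$$\mathcal Pe^{\pm ipx}=\bigl[(p^2+4)^2-(p^2+1)^2\bigr]e^{\pm ipx}\neq0.$$
Apply $\mathcal P$ to the relation. Since $p>q$ and $p>2\alpha$, the frequencies $\pm p$ eliminate $\tau_0$ and $\bar\tau_0$. The frequencies $2\alpha$ and $0$ then eliminate $\tau_1$ and $1$. ∎

## 4. Inhomogeneous heating from below

### 4.1. Prescribed dynamics near onset

We parametrize the closed curve of Lemma 2 by the phase $s=\arg z$.

**Theorem 1.** *Fix any rectangle and either choice of $\mathcal F$. Let $g$ be a real $2\pi$-periodic $C^1$ function and let $\delta>0$. There is $\lambda_*>\lambda_1$ with the following property. For each $\lambda\in(\lambda_1,\lambda_*)$ there is $f\in\mathcal F$ with $\int_0^af\,dx=0$ such that, for all sufficiently small $\eta>0$:*

1. *Problem (1) has an attracting closed invariant curve $\Gamma_\eta$, which tends to the family as $\eta\to0$. The motion on it is*
$$\dot s=\eta\,\tilde g(s),\qquad \|\tilde g-g\|_{C^1}<\delta .$$
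2. *There is exactly one steady state outside $\Gamma_\eta$, and it is unstable.*

*Proof.* By (6), the bottom velocity on the family is
$$
U=z\bar\tau_0+\zeta\tau_0+z\zeta\,H(z,\zeta),\qquad H(z,0)=\sum_{k\ge0}\tau_{k+1}z^k,
$$
where $H$ is holomorphic with values in $L_2(0,a)$. Introduce the coordinates $z_1=z\sqrt h$ and $\zeta_1=\zeta\sqrt h$. At $\lambda=\lambda_1+\varepsilon^2$ the family is the circle $z_1=\bar\zeta_1=\varepsilon e^{is}$.

Expand $H=\sum H_{mn}z_1^m\zeta_1^n$. The change of coordinates preserves the axes. Hence $H_{00}=\tau_1$, and for $m\ge1$
$$
H_{m0}=\overline{H_{0m}}\in h_0^{-m/2}\tau_{m+1}+\operatorname{span}(\tau_2,\dots,\tau_m).
$$
On the circle,
$$
H=\sum_{k\in\mathbb Z}\varepsilon^{|k|}e^{iks}H_k(\varepsilon),\qquad H_k(\varepsilon)=\overline{H_{-k}(\varepsilon)}=\sum_{n\ge0}H_{k+n,n}\,\varepsilon^{2n}\quad(k\ge0).
$$
Cauchy's estimates give $\|H_k(\varepsilon)\|\le C_0C_1^{|k|}$ uniformly for small $\varepsilon$. By Lemma 4, the functions $1,\tau_0,\bar\tau_0$ and $H_k(0)$, $k\in\mathbb Z$, are linearly independent.

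The denominator of $G_f$ satisfies, in $C^1$,
$$
\omega=|z|^2\bigl(\omega_0(s)+O(\varepsilon)\bigr),\qquad \omega_0=\langle e',Ke\rangle=-\frac2\beta\,\|\mathrm{Im}(e^{is}w)\|^2<0 .
$$
Choose a real trigonometric polynomial $P=\sum_{|k|\le N}P_ke^{iks}$ with $\|P/\omega_0-g\|_{C^1}<\delta/3$. Impose the $2N+4$ real linear conditions
$$
\int_0^af\,dx=0,\qquad \int_0^af\tau_0\,dx=0,\qquad \int_0^afH_k(\varepsilon)\,dx=\varepsilon^{-k}P_k\quad(0\le k\le N). \tag{15}
$$
At $\varepsilon=0$ the left sides are independent functionals on $\mathcal F$. Fix a subspace $\mathcal F_N\subset\mathcal F$ of dimension $2N+4$ on which they remain independent. For small $\varepsilon$, system (15) has a unique solution in $\mathcal F_N$, and $\|f\|=O(\varepsilon^{-N})$.

The harmonics with $|k|>N$ contribute to $\int fH\,dx$ a function whose $C^1$ norm is
$$O\Bigl(\varepsilon^{-N}\sum_{k>N}k\,(C_1\varepsilon)^k\Bigr)=O(\varepsilon).$$
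Thus $S_f=|z|^2(P+O(\varepsilon))$ and $G_f=P/\omega_0+O(\varepsilon)$ in $C^1$. For small $\varepsilon$ we obtain $\|G_f-g\|_{C^1}<2\delta/3$.

Next reduce (1) to its two-dimensional attracting centre manifold at $(\theta,\lambda,\eta f)=(0,\lambda_1,0)$, with parameters $\lambda$ and $\eta f\in\mathcal F_N$. This manifold can be taken of any finite smoothness [13]. For fixed small $\varepsilon$ and $\eta=0$ it contains the family, which is a normally attracting circle of equilibria by Lemma 2. By Fenichel's theorem [15], such a circle persists as a smooth family of invariant circles $\Gamma_\eta$, each attracting a fixed neighbourhood. The computation in Lemma 1 gives (4) on all of $\Gamma_\eta$. This proves assertion 1.

For assertion 2, note that at a steady state $T=\theta-\lambda y$ satisfies $\Delta T+J(T,\psi)=0$. The maximum principle gives
$$\|\theta\|_\infty\le\pi\lambda+\eta\|f\|_\infty.$$
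Since $\|\nabla\psi\|\le\|\theta\|$, the energy estimate and elliptic regularity make the steady states precompact in $H^2$ for bounded parameters.

At $\lambda=\lambda_1$, $\eta=0$, identity (3) forces $\theta\in\ker L_0$, and then (5) forces $\theta=0$. So for small $\varepsilon$ and $\eta=0$ all steady states are small. By Lemma 2 they consist of zero and the family.

Now fix $\varepsilon$. For small $\eta$, every steady state is close to zero or to the family. Those close to the family lie on $\Gamma_\eta$. For small $\varepsilon>0$ the zero state is nondegenerate and unstable, so it has a unique continuation, which is unstable. ∎

**Corollary.** *In any rectangle, a small zero-mean heating from $\mathcal F$ produces each of the following outcomes, for all $\lambda>\lambda_1$ sufficiently close to $\lambda_1$.*

* *For any $n\ge1$: exactly $2n+1$ steady states, of which $n$ are exponentially stable and the others unstable. The phases of the stable states lie within any prescribed distance of $n$ prescribed distinct values.*
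* *A single steady state, which is unstable, together with a stable limit cycle traversed in a prescribed direction.*

*Proof.* For the first outcome, take $g$ with exactly $2n$ zeros, all simple, such that the zeros with $g'<0$ are the prescribed phases. For the second, take $g=\pm1$. Apply Theorem 1 with $\delta$ small. ∎

### 4.2. Larger Rayleigh numbers

Let $\mathcal M$ be the set of pairs $(\lambda,\theta)$ such that $\theta\ne0$ is a real steady state for $\eta=0$ and $\dim\ker L=1$. Near such a pair, the map $(\theta,\sigma)\mapsto F(\theta,\lambda)+\sigma K\theta$ is a submersion, because $K\theta$ spans the cokernel of $L$. By (2), its nearby zeros have $\sigma=0$. Hence $\mathcal M$ is a real-analytic surface with local coordinates $(\lambda,s)$. This is Yudovich's cosymmetric implicit function theorem [3].

Let $\mathcal M_0$ be the connected component that contains the family of Lemma 2. It is the full regular continuation of that family, including the stable arcs that remain after a partial loss of stability.

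**Theorem 2.** *For each rectangle and each choice of $\mathcal F$ there is an at most countable set $\mathcal E\subset\mathbb R$ with the following property. Let $\lambda\notin\mathcal E$, and let $I_1,\dots,I_n$ be any disjoint stable arcs of $\mathcal M_0$ at this $\lambda$, however short. Then there is a zero-mean $f\in\mathcal F$ such that, for all small $\eta>0$, problem (1) has $n$ exponentially stable steady states. As $\eta\to0$, the $j$-th of them tends to a point of $I_j$.*

*Proof.* Fix $N$. Apply the construction of Theorem 1 to $g=\cos js$, $0\le j<N$, with small $\delta$ and a common $\lambda$. This gives zero-mean profiles $f_1,\dots,f_N$ whose selection functions are linearly independent on one closed curve of $\mathcal M_0$. These functions are analytic on $\mathcal M_0$, so their Wronskian $W_N$ with respect to $s$ is not identically zero on that curve.

A change of the coordinate $s$ multiplies $W_N$ by a nonvanishing factor. Since $\mathcal M_0$ is connected, $W_N$ does not vanish identically in any chart. In a rectangular chart, the values of $\lambda$ with $W_N(\lambda,\cdot)\equiv0$ therefore form a discrete set. Let $\mathcal E$ be the union of these sets over all $N$ and a countable atlas.

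For $\lambda\notin\mathcal E$, consider the functionals $f\mapsto G_f(s)$ on zero-mean profiles. As $s$ runs over any stable arc, they span an infinite-dimensional space. We can thus choose points one after another, in any prescribed subarcs, so that the corresponding functionals are independent. The values of $G_f$ at these points can then be assigned freely.

First choose $f^0$ with $G_{f^0}=1$ at one point of each $I_j$, and shrink the arcs so that $G_{f^0}>0$ on them. Next choose points $s_j<s_j'$ in $I_j$ and a profile $f^1$ with
$$G_{f^1}(s_j)=1,\qquad G_{f^1}(s_j')=-1.$$
By Sard's theorem, $G_{f^1}/G_{f^0}$ has an arbitrarily small regular value $c$ on the union of the arcs. For $f=f^1-cf^0$, all zeros of $G_f$ on the arcs are simple, and $G_f(s_j)>0>G_f(s_j')$. Each $I_j$ therefore contains a zero with $G_f'<0$, and Lemma 1 completes the proof. ∎

## 5. Conclusion

Both scenarios observed in [8] occur in the Darcy equations themselves, in every rectangle and under bottom heating alone. Near onset, every structurally stable flow on a circle arises from the destruction of the family. By (15), a combination of $2N+4$ fixed heating profiles controls the harmonics of the selection function up to order $N$. At a fixed Rayleigh number outside a countable set, a single stable arc of the continued family already yields arbitrarily many stable patterns.

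The interval $(\lambda_1,\lambda_*)$ in Theorem 1 depends on $g$ and $\delta$, and we give no numerical bound for it or for the admissible $\eta$. It remains open whether all laws of motion can be approximated at one fixed Rayleigh number, and whether $\mathcal E$ can be taken empty.
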